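\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\e{\mathrm e}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fz{\mathfrak z}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\Lie{\mathcal L}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\aut{Aut}
\DeclareMathOperator\inte{int}

\begin{document}
\title[Primitive Domains of Cohomogeneity One]{A Classification of Primitive Domains of Cohomogeneity One}
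\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetrized bidisc and the tetrablock have cohomogeneity one: the generic orbits of their automorphism groups are real hypersurfaces. We classify, in every dimension and with no hypothesis on the group, the contractible bounded taut domains of cohomogeneity one that do not fibre equivariantly over a smaller manifold of the same kind. They are Siegel domains over certain convex sets, tubes in crown domains of rank one, and members of a family which contains the symmetrized bidisc, the tetrablock and two exceptional domains in $\C^9$ and $\C^{15}$. Every contractible bounded taut domain of cohomogeneity one is built, by successive fibrations, from homogeneous domains and at most one member of the list.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be a bounded domain in $\C^n$, or more generally a Kobayashi hyperbolic manifold, and let $G$ be the identity component of its automorphism group. One says that $M$ is {\em homogeneous} if $G$ is transitive, and that $M$ has {\em cohomogeneity one} if some orbit of $G$ is a real hypersurface.

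The homogeneous case is classical. \'E.~Cartan \cite{Ca} listed the bounded symmetric domains, and Vinberg, Gindikin and Piatetski-Shapiro \cite{VGP} showed that every homogeneous bounded domain is a Siegel domain. The best known domains of cohomogeneity one are the {\em symmetrized bidisc}
\[
\{(s,p): 1-sz+pz^2\neq0 \mbox{ whenever } |z|\le1\}
\]
and the {\em tetrablock}
\[
\{x\in\C^3: 1-x_1z-x_2w+x_3zw\neq0 \mbox{ whenever } |z|,|w|\le1\}.
\]
Agler, Lykova and Young \cite{ALY} characterized the first of these by the geometry of its automorphisms. They presented their theorem as a first step towards a classification of all domains of cohomogeneity one, with the irreducible ones chiefly in view. That classification is the subject of this paper.

Many examples are assembled from smaller pieces. For instance, the domain $\{|z|^2+|w|^{2b}<1\}$ is a family of discs over a disc, and the same construction can be made over any homogeneous domain and then iterated. We therefore need a notion of irreducibility, and a class of manifolds in which to take things apart.

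Call a complex manifold {\em admissible} if it is contractible, taut and Stein, and carries a bounded smooth strictly plurisubharmonic function. Every contractible bounded taut domain is admissible, and so is every contractible closed submanifold of an admissible manifold. A {\em fibration} of an admissible manifold $M$ is a holomorphic submersion onto an admissible manifold $M'$, with $0<\dim M'<\dim M$, whose fibres are permuted by $G$. We say that $M$ is {\em primitive} if it has no fibration. Irreducible bounded symmetric domains, for example, are primitive.

Our main result is Theorem \ref{main}. In outline it is as follows; the terms are defined in Section \ref{models}.

\medskip
{\bf Theorem A.} {\em An admissible manifold of cohomogeneity one is primitive if and only if it is biholomorphic to one of the following.
\begin{enumerate}[\rm (I)]
\item The tube domain over the Euclidean ball of $\R^k$, $k\ge2$.
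\item An equivariant Siegel domain over the set $\{\det y>1\}$ in an irreducible symmetric cone of rank at least $2$.
\item An equivariant Siegel domain over an invariant convex cone in one of six representations, of dimensions $5,8,10,14,16$ and $26$.
\item A tube in the crown of a real, quaternionic or octonionic hyperbolic space.
\item A tube in a royal domain.
\end{enumerate}}
\medskip

It follows that every admissible manifold of cohomogeneity one can be taken apart, by successive fibrations, into homogeneous bounded domains and at most one member of the list (Corollary \ref{series}).

The royal domains are the relatives of the symmetrized bidisc and the tetrablock. Two of them are exceptional. One consists of the polynomials
\[
1+\sum x_{ij}Z_{ij}+\sum w_k\Delta_k(Z)
\]
that have no zero on the set of $2\times3$ contractions $Z$, where the $\Delta_k$ are the $2\times2$ minors. This is a bounded domain in $\C^9$. The other, in $\C^{15}$, is defined in the same way from skew-symmetric $5\times5$ contractions and their $4\times4$ Pfaffians. We have not found these two domains in the literature.

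In dimension two, Isaev \cite{Is} determined all hyperbolic manifolds with a three-dimensional automorphism group, and the symmetrized bidisc was located in his list in \cite{BBM}. In higher dimensions the earlier results known to us concern particular families or compact groups. Ghosh and Zwonek \cite{GZ} introduced a series of quotients of Lie balls that begins with the symmetrized bidisc and the tetrablock. Geatti and Iannuzzi \cite{GI} found the invariant Stein domains in complexified symmetric spaces of rank one. Compact counterparts of (IV) and (V) occur in the work of Akhiezer \cite{Ak}, Huckleberry and Snow \cite{HS} and Alekseevsky and Spiro \cite{AS}. Berndt and Tamaru \cite{BT} classified the isometric actions of cohomogeneity one on noncompact symmetric spaces that have a totally geodesic singular orbit. Theorem A assumes nothing about the dimension, the structure of $G$, the Levi form of the orbits or the existence of a singular orbit.

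Like the theory of homogeneous domains, the proof starts from a minimal abelian ideal of the Lie algebra of $G$. The complex orbits of the ideal are convex tubes. If they are transversal to the orbits of $G$, then primitivity forces the complexification of $G$ to act on the space of tubes, and Liouville's theorem yields a Siegel domain (Section \ref{transv}). Section \ref{tang} shows that such an ideal exists unless $G$ is semisimple, and Section \ref{semis} treats semisimple groups.

The project of \cite{ALY} is not thereby exhausted. We do not treat non-contractible manifolds, such as the annulus, and we do not enumerate the ways in which a given base and fibre can be combined.

We write $\D$ for the open unit disc and $J$ for the complex structure. Gothic letters denote Lie algebras. Elements of $\fg$ are regarded as real vector fields, $X+iY\in\fg^\C$ acts as $X+JY$, and $\fq_p$ is the subalgebra of $\fg^\C$ that vanishes at $p$. An {\em entire curve} is a nonconstant holomorphic map defined on $\C$.

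\section{The model domains}\label{models}

In this section we describe the manifolds in Theorem A, which we call the {\em models}.

\subsection{Siegel domains over convex sets}
Let $\Omega\subset\R^k$ be a convex domain containing no line, with recession cone $C=\{y:\Omega+y\subset\Omega\}$. Let $F:\C^m\times\C^m\to\C^k$ be Hermitian, with $F(u,u)\in C\setminus\{0\}$ for $u\ne0$. We allow $m=0$. Put
\[
D(\Omega,F)=\{(w,u):\im w-F(u,u)\in\Omega\}.
\]
The {\em Heisenberg translations}
\[
(w,u)\mapsto(w+x+2iF(u,c)+iF(c,c),\,u+c),\qquad x\in\R^k,\ c\in\C^m,
\]
act transitively on each level set of $\im w-F(u,u)$.

In type (I), $\Omega$ is a ball and $m=0$. In type (II), $\Omega=\{y\in\inte C:\det y>1\}$ for an irreducible symmetric cone $C$ of rank at least $2$, and $L$ denotes the semisimple part of the group of $C$. In type (III), $\Omega$ is an $L$-invariant cone in one of the following representations.
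\begin{center}
\begin{tabular}{lll}
$L$ & space & dimension\\ \hline
$SO_0(1,2)$, $SU(1,2)$, & traceless $3\times3$ matrices over $\R,\C,\mathbb H,\mathbb O$, & $5,8$,\\
$Sp(1,2)$, $F_{4(-20)}$ & Hermitian for a form of signature $(1,2)$ & $14,26$\\
$Sp(2,\R)$ & the adjoint representation & $10$\\
$Sp(2,\C)$ & Hermitian $4\times4$ matrices & $16$
\end{tabular}
\end{center}
In each case a maximal compact subgroup fixes a vector $e$ and acts transitively on the unit sphere of a complement to $\R e+\fl e$. Hence invariant cones exist \cite{Vi2}, and $\R_+\times L$ acts on them with hypersurface orbits. The cone of positive binary quartic forms is the simplest example.

In types (II) and (III) we require $F$ to be {\em equivariant} for some complex linear action of $\fl$ on $\C^m$. Thus in all three types an affine group acts on $D(\Omega,F)$ with hypersurface orbits.

\subsection{Tubes in crown domains}
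Let $L/K$ be a real hyperbolic space of dimension at least $3$, a quaternionic hyperbolic space of quaternionic dimension at least $2$, or the octonionic hyperbolic plane. Let $\fl=\fk+\fp$ be the Cartan decomposition, and let $|Y|$ be $2/\pi$ times the largest eigenvalue of $\ad Y$, for $Y\in\fp$. The models of type (IV) are the sets
\[
L\cdot\{\exp(iY)K^\C:|Y|<\rho\}\subset L^\C/K^\C,\qquad 0<\rho\le1.
\]
For $\rho=1$ this is the {\em crown}. It is a bounded symmetric domain in which $L/K$ is totally geodesic \cite{BHH}.

\subsection{Royal domains}
We write $\Lie_m$ for the Lie ball and $\mathbb B_k$ for the Euclidean ball. The symbols $I_{p,q}$, $II_k$ and $III_k$ denote the unit balls of rectangular, skew-symmetric and symmetric matrices. Note that $\Lie_1=\D$ and $\Lie_2\cong\D^2$. To each domain $D$ below we attach a space $W$ of quadratic forms.
\begin{center}
\begin{tabular}{lll}
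$D$ & $W$ is spanned by & $\dim D+\dim W$\\ \hline
$\Lie_m$, $m\ge1$ & $z\cdot z$ & $m+1$\\
$\mathbb B_k\times\D$, $k\ge2$ & $z_1\zeta,\dots,z_k\zeta$ & $2k+1$\\
$I_{2,3}$ & the $2\times2$ minors & $9$\\
$II_5$ & the $4\times4$ Pfaffians & $15$
\end{tabular}
\end{center}
Define
\[
D^\dagger=\{p=1+\ell+Q:\ \ell\mbox{ is linear},\ Q\in W,\ p\mbox{ has no zero on }\overline D\}.
\]
Constants, linear forms and $W$ together make up the coordinates of the quadric, Segre, Pl\"ucker or spinor embedding of the compact dual of $D$. The identity component of $\aut D$ therefore acts on $D^\dagger$, by composition followed by multiplication by a zero-free function. The orbit $P$ of the polynomial $1$ is a complex submanifold isomorphic to $D$. Its normal space is $W$, and the stabilizer of $1$ is transitive on the unit sphere of $W$.

The domain $\Lie_1^\dagger$ is the symmetrized bidisc and $\Lie_2^\dagger$ is the tetrablock. Write the points of $\Lie_m^\dagger$ as $1-2x\cdot z+w\,z\cdot z$, so that $P=\{w=x\cdot x\}$, and put
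\[
\Lie^\dagger_{m,j}=\{(x,v):(x,\,x\cdot x-v^j)\in\Lie_m^\dagger\}.
\]
For $j=\infty$ we read $\e^v$ in place of $v^j$. The action lifts to these coverings.

The {\em royal domains}, with their groups and distinguished orbits, are the following.
\begin{enumerate}[\rm (a)]
\item $\Lie^\dagger_{m,j}$, where either $m\ge2$ and $1\le j\le\infty$, or $m=1$ and $j$ is odd.
\item $(\mathbb B_k\times\D)^\dagger$, $I_{2,3}^\dagger$ and $II_5^\dagger$.
\item $III_{k+1}$ for $k\ge2$, with the group $Sp(k,\R)\times Sp(1,\R)$ and $P=III_k\times\D$; and $I_{3,3}$, with the group $Sp(3,\R)$ and $P=III_3$.
\end{enumerate}
Except when $j=\infty$, there is an evident linear slice $V$ normal to $P$: the $v$-axis, the space $W$, the off-diagonal blocks or the skew-symmetric matrices. It meets the domain in a ball, which we take as the unit ball of $V$. The {\em tube of radius} $\rho\in(0,1]$ is the union of the orbits through $\{v\in V:|v|<\rho\}$. For $j=\infty$ we use the preimages of the tubes in $\Lie_m^\dagger$. These are the models of type (V).

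\begin{lemma}\label{critical}
A point of $V$ of norm $1$ has noncompact stabilizer.
\end{lemma}
\begin{proof}
For $\Lie_m$ the polynomials form the standard representation of $SO(2,m)$. If $|s|=1$ then $1+s\,z\cdot z$ is a multiple of a real vector, with stabilizer $SO(1,m)$. Likewise $SO_0(1,m)$ fixes the points of norm $1$ on the axis normal to $\Lie_m$ in $\Lie_{m+1}$. The remaining cases contain these. In (b) use the subdomains $\D^2$, $I_{2,2}\cong\Lie_4$ and $II_4\cong\Lie_6$. In (c) use $\D^2\subset III_2\cong\Lie_3$ and $III_2\subset I_{2,2}$.
\end{proof}

\subsection{Regularity of the models}
\begin{proposition}\label{admis}
Every model is admissible, and is either homogeneous or of cohomogeneity one.
\end{proposition}
\begin{proof}
We have exhibited groups with hypersurface orbits. Models of types (I)--(III) are convex and contain no complex line, so they are taut and biholomorphic to bounded domains. Those of type (IV) are sublevel sets, in a bounded symmetric domain, of the distance to a totally geodesic submanifold. This distance is convex, and hence plurisubharmonic.

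The domain $D^\dagger$ is bounded. It is the set on which the continuous plurisubharmonic function
\[
p\mapsto\max\{|t|^{-1}:p(tz)=0\mbox{ for some }z\in\overline D\}
\]
is less than $1$, where the maximum of the empty set is $0$. It is contracted by $p\mapsto p(t\,\cdot)$. Hence $D^\dagger$ and the finite coverings $\Lie^\dagger_{m,j}$ are admissible.

In a royal domain with $j\ne\infty$, the orbit $P$ is the zero set of a bounded holomorphic map $h$. The function $\sup_g\log|h\circ g|$ is invariant and plurisubharmonic, and tends to $-\infty$ at $P$. It is therefore a continuous and strictly increasing function of the radius, and the tubes are its sublevel sets. Finally, removal of a hypersurface and passage to a covering preserve tautness and the Stein property. This settles the case $j=\infty$.
\end{proof}

\section{The action of automorphisms on an admissible manifold}\label{action}

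From here to the end of Section \ref{semis}, {\em $M$ is a primitive admissible manifold of cohomogeneity one, of dimension $n$.} In particular $M$ is not homogeneous. The Lie group $G$ acts properly, and it preserves the Bergman metric, which exists by \cite{CZ}.

We shall use the following known theorems.
\begin{enumerate}
\item[(Q1)] A homogeneous hyperbolic manifold is biholomorphic to a homogeneous bounded domain, and so is admissible \cite{Na,VGP}.
\item[(Q2)] A homogeneous K\"ahler manifold is a holomorphic bundle over a homogeneous bounded domain, and the fibre is the product of a flat manifold and a compact simply connected one \cite{DN}.
\item[(Q3)] Let $\Psi_t$, $t\ge0$, be a semigroup of holomorphic self-maps of a taut manifold with a common fixed point. Then some sequence $\Psi_{t_k}$, with $t_k\to\infty$, converges to a retraction onto a closed submanifold, on which the $\Psi_t$ act as a relatively compact group of automorphisms \cite{Ab}.
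\item[(Q4)] An affinely homogeneous convex domain containing no line has a nonzero recession cone. If that cone has interior, the domain is a translate of the interior \cite{Vi1}.
\end{enumerate}

\subsection{Orbits}
\begin{lemma}\label{orbits}
Let $K$ be a maximal compact subgroup of $G$. Either $M\cong G/K\times\R$, or $M\cong G\times_K\nu$, where $K$ is transitive on the unit sphere of a real representation $\nu$ of dimension at least $2$.
\end{lemma}
\begin{proof}
The orbit space is a one-dimensional manifold, possibly with boundary. By \cite{Abe}, $M=G\times_KS$ for a $K$-manifold $S$ of positive dimension. Since $S$ is contractible it is not compact, so $M/G$ is a line or a half-line. By the slice theorem $M$ retracts onto one orbit. That orbit is contractible, so its stabilizer is a maximal compact subgroup, and is connected.
\end{proof}

In the second case we call $P=G/K$ the {\em singular orbit}. Since $\nu$ is irreducible, either $P$ is complex, or it is {\em generic}, that is, $TP+JTP=TM$. In the generic case $TP/(TP\cap JTP)\cong\nu$. Moreover $P$ is not a point, for otherwise $M$ would be a ball \cite{GK}.

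\begin{lemma}\label{notorus}
Every abelian ideal of $\fg$ generates a closed subgroup isomorphic to a vector space.
\end{lemma}
\begin{proof}
Otherwise $G$ contains a normal torus, and hence a central circle, with generator $X$ say. The circle lies in $K$ and acts nontrivially. So there is a singular orbit $P$, which is a component of the fixed set of the circle and is therefore complex. We choose the sign of $X$ so that $JX$ contracts $\nu$.

The field $JX$ is $G$-invariant. If it were tangent to a hypersurface orbit, that orbit would contain an entire curve. Thus $JX$ points towards $P$ everywhere and generates a semigroup. The retraction onto $P$ given by (Q3) commutes with $G$, and is a fibration.
\end{proof}

\subsection{Abelian ideals}
Let $\fa$ be a subspace of an abelian ideal. For $\zeta\in\fa^\C$ write $\tau_\zeta p$ for the image of $p$ under the time-one flow of $\zeta$, when it exists. Put
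\[
\Omega_p=\{y\in\fa:\tau_{iy}p\mbox{ exists}\},\qquad f_\eta(p)=\inf_{y\in\Omega_p}\eta(y)\quad(\eta\in\fa^*).
\]
The set of all points $\tau_\zeta p$ is the {\em leaf} through $p$.

\begin{lemma}\label{tubes}
\begin{enumerate}[\rm (1)]
\item $\Omega_p$ is a convex domain containing no line, and $\zeta\mapsto\tau_\zeta p$ is an injective immersion of $\fa+i\Omega_p$.
\item $\Omega_p$ depends continuously on $p$.
\item Each $f_\eta$ is plurisubharmonic or identically $-\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $M$ as a closed submanifold of some $\C^N$. Let $\mathcal D$ be the domain of existence of the germ of $(p,\zeta)\mapsto\tau_\zeta p$ along $M\times\fa$. It is a Stein Riemann domain over $M\times\fa^\C$ on which $\fa$ acts by translations, and the continued map takes values in $M$. By Bochner's tube theorem, the component through $0$ of the part of $\mathcal D$ over $p$ is a convex tube. Its base is $\Omega_p$.

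A line in $\Omega_p$ would give an entire curve in $M$. If $\tau_{x+iy}p=p$ then $\Omega_p$ contains $\R y$, so $y=0$, and then $x=0$ because the action is proper. This proves (1).

Lower semicontinuity of $\Omega_p$ is a general property of flows, and upper semicontinuity follows from tautness. Consequently the union of the convex tubes is open and closed in $\mathcal D$, and so equals $\mathcal D$. Statement (3) is now Kiselman's minimum principle \cite{Ki}.
\end{proof}

Now let $\fa$ be a minimal abelian ideal. Then
\begin{equation}\label{equiv}
f_\eta(\tau_\zeta p)=f_\eta(p)-\eta(\im\zeta),\qquad f_\eta(gp)=f_{\eta\circ\Ad g}(p).
\end{equation}
Let $C$ be the intersection of the recession cones of all the $\Omega_p$, and let $C^*$ be its dual cone. The cone $C$ is $G$-invariant and contains no line. Since $\fa$ is irreducible, either $C=0$ or $C$ has interior.

We call $\fa$ {\em transversal} if the Lie algebra $\fg+J\fa$ spans every tangent space of $M$, and {\em tangential} otherwise. In the tangential case some orbit of $\fg+J\fa$ has empty interior. As $M/G$ is one-dimensional, it is a single orbit $O$ of $G$. For $p\in O$ the stabilizer of the leaf then acts transitively on $\Omega_p$, by affine maps with linear parts $\Ad g$. In particular, {\em a central ideal is transversal}, since no translation preserves $\Omega_p$.

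\section{Transversal ideals}\label{transv}

In this section $\fa$ is a transversal minimal abelian ideal.

\subsection{The space of leaves}
The group $G$ permutes the leaves transitively. The functionals $\eta$ for which $f_\eta\not\equiv-\infty$ form an invariant convex cone, and for each of them $f_\eta$ is finite almost everywhere. Applying this to a countable dense set of functionals, we see that the recession cone of $\Omega_p$ is the dual of that cone for almost all $p$. By transitivity the same is true for all $p$. Thus every $\Omega_p$ has recession cone $C$, and $f_\eta$ is finite for $\eta\in\inte C^*$.

Suppose that $p_k$ and $\tau_{x_k+iy_k}p_k$ both converge in $M$. If $(y_k)$ were unbounded, Lemma \ref{tubes}(2) would produce a line in $C$. So $(y_k)$ is bounded, and by properness so is $(x_k)$. The local action of $\fa^\C$ is therefore proper and free.

It follows that the leaves form a complex manifold $B$, and that $M$ is an open subset of a principal $\fa^\C$-bundle $E\to B$ on which $G$ acts. The base $B$ is homogeneous under $G$. It is contractible because $M\to B$ is a bundle with convex fibres. We extend $f_\eta$ to $E$ by \eqref{equiv}.

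The first half of the next proof adapts an argument of Forstneri\v c \cite{Fo}. The second half is in the spirit of the hyperbolic reductions in \cite{Gi,Wi}.

\begin{lemma}\label{complete}
The simply connected complex group $G^\C$ with Lie algebra $\fg^\C$ acts transitively on $E$.
\end{lemma}
\begin{proof}
For $X\in\fg$ let $d_X(q)\in(0,\infty]$ be the time for which the flow of $JX$ from $q\in E$ exists. It depends only on the image of $q$ in $B$. We claim that $-d_X$ is plurisubharmonic or identically $-\infty$.

Let $\varphi$ be a closed analytic disc in $E$, and let $h$ be a polynomial with $0<\im h<d_X\circ\varphi$ on the unit circle. Consider the discs $\varphi_s(z)=\exp(sh(z)X)\varphi(z)$. Their boundary values are defined for $0\le s\le1$. Since the fibres of $M$ are convex, solution of the Dirichlet problem gives holomorphic maps $\zeta_s$ into $\fa^\C$, continuous on $[0,1]\times\overline\D$, such that $\tau_{\zeta_s}\varphi_s$ maps the circle into a fixed compact subset of $M$. There $f_\eta\le-\varepsilon|\eta|$ for all $\eta\in\inte C^*$ and some $\varepsilon>0$. As long as $\varphi_s$ is defined, the maximum principle places the whole corrected disc in $M$, and hence in a fixed compact set, since $M$ is Stein. So $\varphi_1$ is defined, and $\im h<d_X\circ\varphi$ on $\D$. This proves the claim.

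Fix $b\in B$, and let $\mathcal F$ be the set of smooth bounded plurisubharmonic functions on $B$. Let $I$ be the identity component of the closed subgroup
\[
\{g\in G:u(gb)=u(b)\mbox{ for all }u\in\mathcal F\}.
\]
The fibres of $B\to G/I$ have tangent bundle $\mathcal N=\bigcap_{u\in\mathcal F}\ker du$. By truncation and convolution over $G$, every plurisubharmonic function that is bounded above is a limit in $L^1_{\rm loc}$ of members of $\mathcal F$. It is therefore annihilated, as a distribution, by the sections of $\mathcal N$.

Suppose that $JX(b)\in\mathcal N$ and that $u=-d_X$ is finite at $b$. We have $(JX)u=1$. On subtracting a section of $\mathcal N$ from $JX$, we obtain a smooth field $Z$ with $Z(b)=0$ and $Zu=1$. In a chart centred at $b$, subharmonicity gives $u(\varepsilon x)-u(0)\to0$ in $L^1_{\rm loc}$ as $\varepsilon\to0$, while the rescaled fields converge to the linear part of $Z$. In the limit $0=1$. Thus
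\begin{equation}\label{entire}
JX(b)\in\mathcal N\quad\mbox{implies}\quad d_X(b)=d_{-X}(b)=\infty.
\end{equation}

Members of $\mathcal F$ are constant on entire curves. It follows from \eqref{entire} that $\mathcal N$ is complex and lies in the kernel of every $\partial\bar\partial u$, $u\in\mathcal F$. Hence the forms $\partial u$ descend to $G/I$, where they define a complex structure that makes $B\to G/I$ holomorphic. A finite sum of functions $\e^u$ is strictly plurisubharmonic near any given point of $G/I$, so $G/I$ is hyperbolic \cite{Si}. By (Q1) and primitivity it is a point. Now \eqref{entire} shows that every $JX$ is complete, and Palais' theorem \cite{Pa} provides the action.
\end{proof}

\begin{lemma}\label{rigid}
Let $\gamma:\C\to E$ be holomorphic. If $f_\eta\circ\gamma$ is harmonic for one $\eta\in\inte C^*$, then the projection of $\gamma$ to $B$ is constant.
\end{lemma}
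\begin{proof}
We may assume that $\gamma(0)\in M$. Given $\eta'\in\inte C^*$, write $\eta=c\eta'+\eta''$ with $c>0$ and $\eta''\in\inte C^*$. Along $\gamma$ the function $cf_{\eta'}+f_{\eta''}-f_\eta$ is subharmonic and nonpositive, hence constant. So every $f_{\eta'}\circ\gamma$ is harmonic. The nonnegative harmonic functions $(f_{\eta'+\eta''}-f_{\eta'}-f_{\eta''})\circ\gamma$ are then constant. Therefore
\[
f_{\eta'}(\gamma(z))-f_{\eta'}(\gamma(0))=\eta'(\im\zeta(z))
\]
for an entire function $\zeta$ with values in $\fa^\C$, independent of $\eta'$. The curve $\tau_{\zeta}\gamma$ lies in $M$, and so is constant.
\end{proof}

\subsection{Convex domains with an irreducible group}
\begin{lemma}\label{convex}
Let a connected semisimple linear group $L$ act irreducibly on $\R^k$, $k\ge2$. Let $\Omega$ be a convex domain containing no line, whose recession cone $C$ has interior.
\begin{enumerate}[\rm (1)]
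\item If $L$ acts on $\Omega$ with hypersurface orbits, then $C$ is an irreducible symmetric cone and $\Omega=\{y\in\inte C:\det y>\kappa\}$ for some $\kappa\ge0$.
\item If $\R_+\times L$ acts on $\Omega$ with hypersurface orbits, then the representation is one of the six listed for type {\rm (III)}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $L$ acts properly on $\inte C$, preserves its characteristic function, and has generic orbits of codimension one. So it is transitive on the level sets of that function. A cone that is homogeneous under a reductive group is symmetric. The function $\inf_\Omega\eta$ on $\inte C^*$ is concave, $L$-invariant and homogeneous of degree one. It is thus a nonnegative multiple of $(\det\eta)^{1/r}$, where $r$ is the rank, and the description of $\Omega$ follows.

(2) Let $\fl=\fk+\fp$ be a Cartan decomposition. By \cite{Vi2} the representation is absolutely irreducible, and the maximal compact subgroup $K$ fixes exactly one line $\R e$. Apply the argument of Lemma \ref{orbits} to $\Omega/\R_+$. It shows that $\R^k=\R e\oplus\fp e\oplus\nu$, where $K$ is transitive on the unit sphere of $\nu\ne0$.

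Compact factors of $L$ fix $e$, so there are none. If there were two noncompact factors, $\nu$ would contain a tensor product $\fp_1e_1\otimes\fp_2e_2$, on whose sphere $K$ is not transitive. So $L$ is simple. Since $\R e+\fp e$ is not a submodule, $X^2e$ has a nonzero component in $\nu$ for some $X\in\fp$. Hence $\nu$ contains a nonzero vector fixed by the centralizer in $K$ of a Cartan subspace.

If $-1$ is not in the restricted Weyl group, then $\fl$ is one of
\[
\fsl_l(\R),\ \fsl_l(\C),\ \fsl_l(\mathbb H)\ (l\ge3),\quad \mathfrak{so}(l,l),\ \mathfrak{so}_{2l}(\C)\ (l\ge5\mbox{ odd}),\quad \mathfrak e_{6(-26)},\ \mathfrak e_{6(6)},\ \mathfrak e_6(\C).
\]
For these, the only representations of $\fk$ that are transitive on spheres are standard or spin representations of a classical factor. None of them has such a fixed vector.

So $-1$ is in the restricted Weyl group, and the representation is self-dual. The Cartan involution therefore acts on it, as $-1$ on $\fp e$ and as $1$ on $\R e+\nu$. The compact dual group acts absolutely irreducibly on $\R e\oplus i\fp e\oplus\nu$, with generic orbits of codimension two, and the stabilizer of $e$ is a symmetric subgroup. By \cite{HL,St}, the absolutely irreducible representations of cohomogeneity two are the isotropy representations of
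\[
\frac{SU(3)}{SO(3)},\quad SU(3),\quad\frac{SU(6)}{Sp(3)},\quad\frac{E_6}{F_4},\quad Sp(2),\quad G_2,\quad\frac{G_2}{SO(4)},\quad\frac{Sp(2+l)}{Sp(2)\times Sp(l)}.
\]
The stabilizer of a nonzero vector can be a symmetric subgroup only in the first five cases and in the last with $l=2$. The dual real forms are the six in the table.
\end{proof}

\subsection{A characterization of the Siegel models}
\begin{proposition}\label{siegel}
If $\fg$ has a transversal minimal abelian ideal, then $M$ is of type {\rm (I)}, {\rm (II)} or {\rm (III)}.
\end{proposition}
\begin{proof}
If $\fg$ has nonzero centre, we choose $\fa$ to be central.

Suppose first that $C=0$. Lemma \ref{rigid}, with $\eta=0$, shows that $B$ contains no entire curve. By Lemma \ref{complete}, $B$ is a point. So $M$ is the tube over a bounded convex domain on which a compact affine group acts with hypersurface orbits. That domain is a ball, and $M$ is of type (I).

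Now let $C$ have interior. Write $G=RL$, where $R$ is the radical and $L$ is a Levi subgroup. By irreducibility, $R$ acts on $\fa$ by a positive character $\chi$. Since $B$ is contractible, its isotropy groups in $G^\C$ contain maximal compact subgroups, and hence Levi subgroups. As Levi subgroups are conjugate, $L$ fixes a point $b\in B$, and so $R$ is transitive on $B$. Being semisimple, $L$ also fixes a point $p_0$ of the fibre $E_b$. Let
\[
\Omega=\{y\in\fa:\tau_{iy}p_0\in M\}.
\]
The stabilizer $G_b$ acts on $\Omega$ with hypersurface orbits.

For $\eta\in\inte C^*$ the function $f_\eta$ is real-analytic, and its Levi form descends to a form $\omega_\eta\ge0$ on $B$. We claim that $\omega_\eta>0$. The kernel of $\omega_\eta$ defines a foliation with complex leaves, which are permuted by $R$. A field $X\in\mathfrak r$ that is tangent to one of these leaves at $b$ is tangent to it everywhere. So $f_\eta$ is harmonic along $\exp(zX)p_0$ for small $z$, and by analyticity for all $z$. Lemma \ref{rigid} gives $X(b)=0$, as required.

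\smallskip
{\em Case 1: $\chi(R_b)=\chi(R)$.} The group $\ker\chi$ is transitive on $B$ and preserves every $f_\eta$. By (Q2), Lemma \ref{complete} and contractibility, $(B,\omega_\eta)$ is a flat $\C^m$. These metrics are mutually bi-Lipschitz. By Liouville's theorem they are all constant in one affine coordinate system $u$, which we centre at $b$.

The function $f_{\eta+\eta'}-f_\eta-f_{\eta'}$ is invariant under $\ker\chi$ and $\fa^\C$, so it is constant. Hence $f_\eta-f_\eta(p_0)$ is linear in $\eta$. It therefore equals $\eta(F(u,u)-\im w)$, where $F$ is a constant Hermitian map and $w$ is a holomorphic fibre coordinate on $E$. Thus $M=D(\Omega,F)$, and $F$ is $L$-equivariant.

If $\dim\fa=1$ then $M$ is a ball, which is excluded. Otherwise $G_b$ acts on $\Omega$ through $L$ or $\R_+\times L$, and Lemma \ref{convex} applies. The value $\kappa=0$ gives a homogeneous domain. So $M$ is of type (II) or (III).

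\smallskip
{\em Case 2: $\chi(R_b)=1\neq\chi(R)$.} Then $\fa$ is not central, so by our choice $\fg$ has trivial centre. We shall construct a nonzero central element. The last step is of a kind used by Burns \cite{Bu} for Monge--Amp\`ere foliations.

The group $R_b$ acts on $\Omega$ by translations, hence trivially. If $\dim\fa=1$, put $E^+=E$. If $\dim\fa>1$, Lemma \ref{convex}(1) applies, and we put
\[
E^+=G\cdot\{\tau_{iy}p_0:y\in\inte C\}.
\]
In the latter case choose $\delta\in\mathfrak r$, commuting with $\fl$, such that $d\chi(\delta)\ne0$. Then $\delta(b)\ne0$. The curve $\exp(z\delta)p_0$ consists of fixed points of $L$. It lies in $Gp_0$, because each $L$-invariant fibre of $E$ has exactly one fixed point, and this belongs to the invariant affine subspace cut out by $Gp_0$. If $\kappa$ were $0$, then $f_\eta$ would vanish on this curve, contrary to Lemma \ref{rigid}. So $\kappa>0$.

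In both cases all orbits in $E^+$ are hypersurfaces, and the boundary $\Sigma$ of $M$ in $E$ is one of them. It is pseudoconvex. As above, a null direction of its Levi form would give an entire curve in $\Sigma$, which $\tau_{iy}$ would move into $M$ for $y\in\inte C$. So $\Sigma$ is strictly pseudoconvex.

Fix $p\in\Sigma$, with isotropy algebra $\fh$. Let $\theta\in\fg^*$ be a nonzero functional that annihilates the complex tangent space of $\Sigma$ at $p$. Choose $\xi\in\fg$ with $\theta(\xi)=1$ and $\theta([\xi,\fg])=0$. The isotropy algebra of $\exp(z\xi)p$ is
\[
\fq(z)=\e^{z\ad\xi}\fq_p,
\]
and $\fq(z)/\fh^\C$ is Lagrangian in the complexification of the symplectic space $\ker\theta/\fh$. The Hermitian form $i\theta([X,\bar X])$ on $\fq(z)$ therefore has kernel $\fq(z)\cap\overline{\fq(z)}$. Consequently it remains definite modulo $\fh^\C$ for as long as the curve $\exp(z\xi)p$ remains in $E^+$.

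We show that the curve never leaves $E^+$. Here $\dim\fa>1$. After moving a first point of exit by $G$, and transforming $\theta$ accordingly, we may take that point to be $\tau_{iy}p_0$ with $y\in\partial C$. The restriction of $\theta$ to $\fa$ lies in $\pm\inte C^*$. The isotropy algebra contains $X+i[y,X]$ for $X\in\fl$, so $\theta([\fl,y])=0$. If $y\ne0$, then $y$ has less than full rank, and $[X,y]=y$ for some $X\in\fl$. This is impossible, so $y=0$.

At $p_0$ the Hermitian form is semidefinite. Choose $\delta'\in\fg$, commuting with $\fl$, such that $\delta'(p_0)=J\delta(p_0)$. Then $X=\delta+i\delta'$ lies in $\fq_{p_0}$. The bracket $[X,\bar X]$ is $L$-invariant, whereas $\fg^\C/(\fq_{p_0}+\bar\fq_{p_0})\cong\fa^\C$ has no invariant vector. Hence $\theta([X,\bar X])=0$, so $X\in\fq_{p_0}\cap\bar\fq_{p_0}$. This contradicts $\delta(b)\ne0$.

Thus $z\mapsto\fq(z)/\fh^\C$ is a holomorphic map from $\C$ into the set of definite Lagrangian subspaces of one sign, which is a Siegel half-space. It is therefore constant, so $[\xi,\fq_p]\subset\fq_p$. The stabilizer of $p$ in $G^\C$ is connected, since $E$ is simply connected. So $\xi(p)$ extends to a $G^\C$-invariant holomorphic vector field on $E$. This field is complete and tangent to $\Sigma$, so it belongs to the centre of $\fg$. Case 2 does not occur.
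\end{proof}

\section{Tangential ideals}\label{tang}

The aim of this section is the following statement.

\begin{proposition}\label{exists}
If $G$ is not semisimple, then $\fg$ has a transversal minimal abelian ideal.
\end{proposition}

Suppose that it has none. Let $\fa$ be a tangential minimal abelian ideal, let $O$ be an orbit that is a union of leaves, and let $p\in O$. We work towards a contradiction.

\subsection{A contracting one-parameter group}
\begin{lemma}
The cone $C$ has interior, and $\Omega_p=\inte C-e$ for some $e\in\inte C$.
\end{lemma}
\begin{proof}
By (Q4) it suffices to show that every $y$ in the recession cone of $\Omega_p$ belongs to $C$. Write $\tau_{isy}p=g_sp$, with $g_s\in G$, for $s\ge0$. The curve $z\mapsto\tau_{zy}p$ is defined on a half-plane, so the Kobayashi length of $y$ at $g_sp$ is $O(1/(1+s))$. The same bound therefore holds for $\Ad(g_s^{-1})y\in\fa$. Hence it holds for the $C^1$ norm of the field $Jy$, in an invariant metric, on a ball of fixed radius about $g_sp$.

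By Gronwall's inequality, trajectories of $Jy$ that start near $p$ separate from that of $p$ at most polynomially. So for $q$ near $p$,
\[
d(q):=\sup\{s:sy\in\Omega_q\}\ge c_1\operatorname{dist}(p,q)^{-c_2},
\]
where $c_1,c_2>0$. By Lemma \ref{tubes}, applied to $\R y$, the function $-d$ is plurisubharmonic or identically $-\infty$. A plurisubharmonic function cannot tend to $-\infty$ faster than logarithmically. So $d\equiv\infty$.
\end{proof}

Let $E$ be the direct limit of copies of $M$ under $\tau_{ie}$. It is a complex manifold containing $M$, on which $G$ and $\fa^\C$ act. Put $p_0=\tau_{-ie}p$. The stabilizer $G_0$ of $p_0$ acts transitively on $\inte C$, with compact kernel. Choose $\delta$ in its Lie algebra with $[\delta,e]=e$. On $\fa$ the operator $\ad\delta-1$ lies in the compact isotropy algebra of $e$, so the eigenvalues of $\ad\delta$ there have real part $1$.

\begin{lemma}
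As $t\to+\infty$, the maps $\exp(-t\delta)$ contract $E$ to $p_0$.
\end{lemma}
\begin{proof}
The maps
\begin{equation}\label{semigroup}
\Psi_t=\tau_{ie}\exp(-t\delta)\tau_{-ie}=\exp(-t\delta)\,\tau_{i(\e^t-1)e},\qquad t\ge0,
\end{equation}
form a semigroup of self-maps of $M$ fixing $p$. Let $\pi:M\to Z$ be the retraction given by (Q3). If $k$ is the Kobayashi distance of $M$, then
\[
k(\pi q,\pi q')=\lim_{t\to\infty}k(\Psi_tq,\Psi_tq')=\inf_{y\in C}k(\tau_{iy}q,\tau_{iy}q').
\]
The last expression is $G$-invariant, and it vanishes when $q$ and $q'$ lie in one leaf. So $G$ permutes the fibres of $\pi$, and $\dim Z<n$. The map $\pi$ is a submersion near $Z$ and commutes with the locally biholomorphic maps $\Psi_t$, so it is a submersion everywhere. The retract $Z$ is admissible. By primitivity $Z=\{p\}$, and the lemma follows from \eqref{semigroup}.
\end{proof}

By the Poincar\'e--Dulac theorem, $E\cong\C^n$ in such a way that $\delta$ is polynomial and the polynomials are exactly the $\delta$-finite holomorphic functions. We grade the polynomials by the real parts of the eigenvalues of $\delta$, which we call {\em weights}. The coordinates can be chosen homogeneous, of positive weight. Likewise $\fg=\bigoplus\fg_s$, where $\fg_s$ consists of polynomial fields that lower weights by $s$.

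Elements of $\fg_s$ with $s\le0$ vanish at $p_0$. If $s\ne0$ then $\fg_s$ acts trivially on $\fa$. An element of $\fg_s$ vanishing at $p_0$ then lies in the compact kernel of $G_0$, on which $\ad\delta$ has imaginary spectrum, and so it is zero. Thus $\fg_0$ is the Lie algebra of $G_0$, and
\[
\fg=\fg_0\oplus\fn,\qquad\fn=\bigoplus_{s>0}\fg_s,\qquad[\fn,\fa]=0.
\]
It follows that $G_0$ acts irreducibly on $\fa$. So it is reductive, and $C$ is an irreducible symmetric cone, of rank $r$ say. We may choose $\delta$ to be central in $\fg_0$. Then $\fg_0$ is the direct sum of $\R\delta$, a compact algebra, and the semisimple part $\fl$ of the Lie algebra of the cone.

Let $N=\exp\fn$, let $B=E/\fa^\C$, and let $b$ be the image of $p_0$. Put $T=\fn\cdot b\cong\fn/\fa$. The normal space of $O$ at $p$ is $\nu=T_bB/T$. Either it is one-dimensional, or the stabilizer $K$ of $p$ is transitive on its unit sphere. We shall repeatedly use the following observation.
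\begin{equation}\label{star}
\mbox{\em If $0\ne X\in\fn^\C$ vanishes at a point of $E$, then $[X,\bar X]\neq0$.}
\end{equation}
Indeed, we may translate the point into $M$ by $\fa^\C$. If the real and imaginary parts of $X$ commuted, their joint orbit would be an entire curve in $M$.

\subsection{Cones of higher rank}
Suppose that $r\ge2$. Choose a Jordan frame $e=e_1+\dots+e_r$, and let $\delta_i\in\R\delta+\fl$ act on $\fa$ as Jordan multiplication by $e_i$. The $\delta_i$ refine the grading to one by vectors $(s_1,\dots,s_r)$. We choose homogeneous coordinates that span $L$-modules.

Replacing $\delta$ by $\delta_i$ in the middle term of \eqref{semigroup}, we again obtain self-maps of $M$ fixing $p$. Their derivatives at $p$ are bounded, so the weights of the coordinates satisfy $s_i\ge0$. Moreover $2(s_i-s_j)\in\mathbb Z$, because $2(\delta_i-\delta_j)$ belongs to an $\fsl_2$-triple.

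Call a weight $(s,0,\dots,0)$ {\em axial}, and call an irreducible $L$-module axial if it contains such a weight. A polynomial of axial weight involves only coordinates of axial weight. Such polynomials are preserved by $\fn$ and by the centralizer of $\fl$ in $\fg_0$. Hence the coordinates in the axial modules define a $G$-equivariant projection $\pi:E\to E'$, and $\fa^\C$ acts freely on $E'$.

Apply (Q3) to the semigroup associated with $\delta_2+\dots+\delta_r$. Its limit retraction is the projection onto the coordinates of axial weight. So these coordinates map $M$ into a closed submanifold $M^1\subset M$. Furthermore $\delta_2+\dots+\delta_r$ generates a bounded group on them, so $\delta$ acts semisimply on polynomials of axial weight.

\smallskip
{\em Case 1: $\nu$ has no axial weight.} Then $\dim E'<n$. The $N$-orbit of the origin of $E'/\fa^\C$ is open and $\delta$-invariant, so it is the whole space. Identify the fibre over the origin with $\fa^\C$. The part of $\pi(M)$ in this fibre is $G_0$-invariant and contains $\fa+i\inte C$. Projection to $M^1$ shows that the $e_1$-component of the imaginary part is positive on it. By $K$-invariance it equals $\fa+i\inte C$.

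So $\pi(M)$ is homogeneous. It is hyperbolic, because finitely many $L$-translates of the map to $M^1$ separate its points. By (Q1), $\pi$ is a fibration, which is a contradiction.

\smallskip
{\em Case 2: $\nu$ has an axial weight $(s,0,\dots,0)$.} Then $L$ acts nontrivially on $\nu$, so $K$ is transitive on the unit sphere. Give $\nu$ a $K$-invariant inner product for which the noncompact part of $\fl$ is symmetric. The functionals $Y\mapsto\langle Yx,x\rangle$ on that part, for unit vectors $x$, are all $K$-conjugate. Hence every weight of $\nu$ is a permutation of $(s,0,\dots,0)$. The $\fsl_2$-string through this weight then forces $s=\frac12$.

The non-axial part of $T_{p_0}E$ is complex and is contained in $\fn\cdot p_0$. It equals $\fn'\cdot p_0$, where $\fn'$ is the kernel of the action of $\fn$ on $E'$. If $\fn'\ne0$, a central element of $\fn'$ is the real part of some $X$ that violates \eqref{star}. So $E'=E$.

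Suppose that $T_bB$ has an axial weight $(s,0,\dots,0)$ with $s>\frac12$, and take $s$ maximal. This weight space is complex and lies in $T$. By \eqref{star}, $(2s,0,\dots,0)$ is a weight of $\fn$, which is impossible. So all coordinates on $B$ have $\delta$-weight $\frac12$. As $\delta$ is semisimple, there are coordinates $(w,u)\in\fa^\C\times B$ in which $G_0$ acts linearly. In these coordinates $N$ translates $u$ and adds affine functions of $u$ to $w$.

Identify $\nu$ with a $G_0$-invariant real complement to $T$ in $B$, and identify $\fa$ with $\fa^*$ by the trace form. By $K$-invariance and homogeneity, $f_e(0,x)=\kappa|x|^2$ for $x\in\nu$ and a constant $\kappa$. If $\eta=\sum\eta_ie_i$ and $x=\sum x_i$ is the decomposition into weight vectors, then \eqref{equiv} gives
\[
f_\eta(0,x)=\kappa\sum\eta_i|x_i|^2=2\kappa\langle\delta_\eta x,x\rangle,
\]
where $\delta_\eta\in\R\delta+\fl$ is Jordan multiplication by $\eta$. By $K$-invariance the outer equality holds for all $\eta\in\inte C^*$. The right-hand side is linear in $\eta$ and quadratic in $x$. Applying $N$, we find that
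\[
M=\{\im w-\Phi(u)\in\inte C\}
\]
for a real quadratic map $\Phi$. On absorbing the pluriharmonic part of $\Phi$ into $w$, we see that $M$ admits all Heisenberg translations. Together with $G_0$ they act transitively, which is a contradiction.

\subsection{Cones of rank one}
Now $\fa=\R e$ and $G_0=\exp(\R\delta)K$. We have $M=\{f<0\}$, where $f=f_\eta$ and $\eta(e)=1$. The function $f$ is finite on $E$ and invariant under $N$ and $K$, and it satisfies $f\circ\exp(t\delta)=\e^tf$. Let $\fz$ be the centre of $\fn$, and let $\sigma$ be the weight of $\nu$.

\smallskip
{\em Step 1: $\fz=\fa$.} By \eqref{star}, $\fz/\fa$ meets $T\cap JT$ trivially. If $\fz\ne\fa$, then $J\fz\cdot b$ therefore maps isomorphically onto $\nu$. So $E=N\cdot\tau_{i\fz}p_0$, since this orbit is open and $\delta$-invariant. The set
\[
\widetilde\Omega=\{y\in\fz:\tau_{iy}p_0\in M\}
\]
is the epigraph of a finite convex function on $\fz/\fa$, and $0\in\partial\widetilde\Omega$. Its supporting functionals $\ell$ at $0$ with $\ell(e)=1$ form a nonempty compact convex set, on which the amenable group $G_0$ acts affinely. Let $\ell$ be a fixed point.

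Then $\fa'=\ker\ell\cong\nu$ is a minimal abelian ideal of $\fg$. We have $N\backslash M=\widetilde\Omega$, and the quotient of $\widetilde\Omega$ by $\fa'$ is the half-line $\ell>0$, on which $\delta$ acts transitively. So $\fa'$ is transversal, contrary to assumption.

It follows that the top weight space of $\fn$ is $\fg_1=\fa$. By \eqref{star}, the weights of $T\cap JT$ are at most $\frac12$.

\smallskip
{\em Step 2: $\fn$ has no weight in $(\frac12,1)$.} Such a weight can only be $\sigma$, and then $\fg_\sigma\cong\nu$. The ideal $\tilde\fa=\fa\oplus\fg_\sigma$ is abelian, and $E=N\cdot\tau_{i\tilde\fa}p_0$ as before. The domain $\widetilde\Omega\subset\tilde\fa$ is the epigraph of a convex function $\phi$ on $\fg_\sigma$. This function is homogeneous of degree $1/\sigma>1$, and is radial if $\dim\nu\ge2$. Its Legendre transform $\phi^*$ is homogeneous of degree $1/(1-\sigma)>2$ and is positive away from $0$.

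For $\beta\in\fg_\sigma^*$ let $F_\beta$ be the function of Lemma \ref{tubes} for the ideal $\tilde\fa$ and the functional $(1,-\beta)$, extended to $E$. For $g\in N$ and $y\in\tilde\fa$, \eqref{equiv} gives
\begin{equation}\label{legendre}
F_\beta(g\tau_{iy}p_0)=-\phi^*(\beta+\beta(g))-(1,-\beta)(\Ad(g)y).
\end{equation}
Here $\beta(g)$ depends linearly on the component of $\log g$ in $\fg_{1-\sigma}$. Since $\fg_\sigma$ is not central in $\fn$, the values $\beta(g)$ fill a nonzero $K$-invariant subspace, that is, all of $\fg_\sigma^*$. The function $F_0$ is finite at $p_0$, hence almost everywhere. So $\phi^*$ is finite.

As $\fg_{1-\sigma}$ lies in $T\cap JT$, we may choose $X\in\fg_{1-\sigma}^\C$ with $\bar X(p_0)=0$ and $[X,\fg_\sigma]\ne0$. Then
\[
\exp(zX)p_0=\exp(zX)\exp(\bar z\bar X)p_0=g(z)\tau_{iy(z)}p_0,
\]
where $\log g(z)=2\re(zX)$ modulo higher weights. Hence $\beta(g(z))=\re(z\beta_0)$ for some complex functional $\beta_0\ne0$. The function \eqref{legendre} is subharmonic in $z$. Taking its Laplacian at $z=0$, we find that for $\beta\ne0$ the Hessian of $\phi^*$ at $\beta$, evaluated on $(\beta_0,\bar\beta_0)$, is bounded above by an affine function of $\beta$. But it is positive and homogeneous of positive degree. Adding the inequalities for $\beta$ and $-\beta$, and letting $\beta\to\infty$, we reach a contradiction.

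\smallskip
{\em Step 3: $\fn$ is a Heisenberg algebra.} Let $\fn'$ be the sum of the $\fg_s$ with $0<s<\frac12$. By Step 2 it commutes with $\fg_{1/2}$. A bracket of weight $\frac12$ of two elements of $\fn'$ is then central in $\fn$, by the Jacobi identity, and so vanishes. Thus $\fn'$ is an ideal of $\fn$ that does not meet the centre, and $\fn'=0$. So $\fn=\fg_{1/2}\oplus\fa$, and the bracket on $\fg_{1/2}$ is nondegenerate.

\smallskip
{\em Step 4: $T$ is complex.} Otherwise all of $B$ has weight $\frac12$. Since $\dim T$ is even, $\dim\nu\ge2$. Let $x:B\to\nu$ be the linear projection. There is a real quadratic form $Q$ such that $c=\im w-Q(u)$ is invariant under $N$ and $K$, and then $f=-c+\phi(|x|)$ for some function $\phi$. The polynomial $\delta c-c$ has weight $1$ and is invariant under $N$, $K$ and $\fa^\C$, so it is a multiple of $|x|^2$. The homogeneity of $f$ now gives
\[
\phi(|x|)=\kappa|x|^2+\kappa'|x|^2\log|x|.
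\]
Choose $X\in\fn$ with $JX(b)\notin T$. The function $t\mapsto f(\exp(itX)p_0)$ is convex, and along this curve $c$ is quadratic and $x$ is linear in $t$. This forces $\kappa'=0$. So $M$ is the region above a real quadratic form. Being Stein and hyperbolic, it is a ball, which is excluded.

\smallskip
{\em Step 5: the contradiction.} Choose coordinates $v\in\nu$, of weight $\sigma$, that vanish on the complex submanifold $N^\C p_0$ and on which $K$ acts linearly. The algebra $\fn$ preserves the ideal that they generate and lowers weights, so it annihilates them. The group $N^\C$ is transitive on the fibres of $v$ near $p_0$, and by homogeneity on all fibres.

On each fibre the isotropy algebra in $\fn^\C$, taken modulo $\fa^\C$, is a Lagrangian subspace of $\fg_{1/2}^\C$. It depends holomorphically on $v$, and it is definite by \eqref{star}. By Liouville's theorem it is constant. Hence the points that have the same isotropy algebra in $\fn^\C$ as $p_0$ form a $G_0$-invariant submanifold $S$, which meets each fibre in one $\fa^\C$-orbit. Moreover $E=N\cdot S$.

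Choose a $K$-invariant holomorphic function $w:S\to\fa^\C$ with $w\circ\tau_\zeta=w+\zeta$ and $w(p_0)=0$. Then $\delta w-w$ is a $K$-invariant holomorphic function of $v$ that vanishes at $0$, so it is zero. Therefore
\[
\pi(gq)=g\,\tau_{w(q)}p_0\qquad(g\in N^\C,\ q\in S)
\]
defines a $G$-equivariant holomorphic retraction of $E$ onto $N^\C p_0$. On $S$ we have $f=\phi(v)-\im w$, where $\phi$ is radial and plurisubharmonic and $\phi(0)=0$. So $\phi\ge0$ and $\pi(M)=O$. Thus $\pi$ is a fibration. This contradiction proves Proposition \ref{exists}. \qed

\section{Semisimple groups}\label{semis}

In this section $G$ is semisimple, possibly with infinite centre. Let $\fg=\tilde\fk+\fp$ be a Cartan decomposition with $\fk\subset\tilde\fk$. Subscripts refer to the simple factors. For a Hermitian factor we write $\fp_i^\C=\fp_i^++\fp_i^-$. Let $H\subset K$ be a principal isotropy group.

\subsection{Three lemmas}
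\begin{lemma}\label{rank}
Let $\mathfrak c$ be the centralizer of $\fk$ modulo the centre of $\fk$. If there is a singular orbit, then $\mathfrak c=0$, and so $\fk=\tilde\fk$. Otherwise $\mathfrak c$ is $\R$ or $\fsl_2(\R)$.
\end{lemma}
\begin{proof}
A component of the fixed set of $K$ is a complex submanifold on which $\mathfrak c$ acts locally freely. The orbits are open in the first case and are hypersurfaces in the second. So the kernel of the Bergman K\"ahler form on an orbit has dimension $0$ or $1$ respectively. This kernel is the coadjoint stabilizer of the value of the moment map, and its dimension is at least the rank of the reductive algebra $\mathfrak c$. Finally $\mathfrak c\ne\mathfrak{su}(2)$, because $K$ is maximal.
\end{proof}

\begin{lemma}\label{detach}
Let $y$ run over the line or ray, fixed by $H$, that is provided by Lemma {\rm\ref{orbits}}. There is no Hermitian factor $\fg_i$ such that $\fp_i$ has no nonzero $H$-fixed vector and every $\fq_y$ projects into $\tilde\fk_i^\C+\fp_i^-$. In particular, no simple factor satisfies $\tilde\fk_i\subset\fh$.
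\end{lemma}
\begin{proof}
For such a factor, the smooth map $gy\mapsto g\tilde K_i$ onto the symmetric space of $\fg_i$ is complex linear on the complex tangent spaces of the principal orbits. It annihilates the complementary $H$-fixed complex line spanned by the tangent to the curve. So it is holomorphic, and is a fibration.

Suppose that $\tilde\fk_i\subset\fh$. If $\fg_i$ is compact, it acts trivially. Otherwise $\fp_i\cdot y$ is the nontrivial part of the $\tilde\fk_i$-module $T_yM$, so it is complex. Hence $\fg_i$ is Hermitian and the first statement applies.
\end{proof}

\begin{lemma}\label{surface}
Let a group locally isomorphic to $SU(1,1)$ act properly on a connected complex surface $Y$, with three-dimensional orbits. The isotropy algebra of $y\in Y$ in $\fsl_2(\C)$ is spanned by a vector field on the Riemann sphere. If its zeros $z_1(y),z_2(y)$ are holomorphic on $Y$, then one of them omits the unit circle.
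\end{lemma}
\begin{proof}
The isotropy algebra contains no real element. So the zeros are never both on the circle, and they are never mirror images in it. If they coincide at one point, they coincide everywhere, and we are done. Otherwise $(z_1,z_2)$ is locally biholomorphic, and the invariant function
\[
\frac{(1-|z_1|^2)(1-|z_2|^2)}{|z_1-z_2|^2}
\]
has no critical point on $Y$. It is therefore strictly monotone on the orbit space, and vanishes on at most one orbit. On that orbit only one of the zeros lies on the circle.
\end{proof}

\subsection{Generic singular orbits}
\begin{proposition}\label{crown}
If $M$ has a generic singular orbit $P$, then $M$ is of type {\rm (IV)}.
\end{proposition}
\begin{proof}
The module $\nu$ occurs in $\fp$, so $\nu\cong\fp_1$ for a factor $\fg_1$ of real rank one. The maximal compact subalgebras of all other factors lie in $\fh$. By Lemma \ref{detach}, $\fg=\fg_1$, and $P$ is totally real. Let $o\in P$ be the base point, and let $H$ be the centralizer in $K$ of $A\in\fp$, where $|A|=1$. The component $Y$ through $o$ of the fixed set of $H$ meets every orbit.

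Suppose that $\fg=\mathfrak{su}(1,k)$, $k\ge1$. The algebra $\fq_o=\fk^\C$ lies in the two parabolic subalgebras $\fk^\C+\fp^\pm$. Since $M$ is simply connected and $\fg^\C$ is locally transitive, these give two equivariant holomorphic maps from $M$ to projective spaces. Here $Y$ is a surface, and on $Y\setminus P$ the two maps are the zeros in Lemma \ref{surface}. So one of them sends $Y$ into a disc and $M$ onto a ball. This is a fibration.

In the remaining cases $Y$ is a curve, namely a strip $\{\exp(zA)o:|\im z|<\rho\}$. Its imaginary axis is transversal to the orbits, and the isotropy algebra at $\exp(isA)o$ is $\e^{is\ad A}\fk^\C$. For $s=1$ this algebra contains a nonzero element of $\fp$, so $\rho\le1$ by properness. These data determine the complex structure of $M=G\times_K\nu$, and they agree with those of the tube of radius $\rho$ in the crown.
\end{proof}

\subsection{Complex singular orbits}
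\begin{proposition}\label{royal}
If $M$ has a complex singular orbit, then $M$ is of type {\rm (V)}.
\end{proposition}
\begin{proof}
The singular orbit is a bounded symmetric domain $D=G/K$, with base point $o$. Write $V$ for $\nu$. It is an irreducible complex $K$-module, and $V\setminus\{0\}$ is one $K^\C$-orbit. Let $v_0$ be a highest weight vector, of weight $\lambda$, and let $H$ be its stabilizer. The component $Y$ through $o$ of the fixed set of $H$ meets every orbit.

\smallskip
{\em Step 1: a normal form.} Linearize $K$ on a complex slice normal to $D$, and move the slice by $\exp\fp^+$. This gives coordinates $(z,v)\in\fp^+\times V$ near $o$ in which $\fp^+$ acts by translations and $K$ acts linearly. The value of $a\in\fp^-$ at $(0,v)$ has the form $(S(v)a,S'(v)a)$, where
\[
S:V\to\fp^+\otimes\fp^+,\qquad S':V\to\fp^+\otimes V
\]
are $K$-equivariant and vanish at $0$. Equivariance under the centre of $K$ shows that they are homogeneous polynomials. Their values at $v_0$ are zero or are $H$-fixed highest weight vectors. If $S\ne0$ has degree $j$, then $S(v_0)$ has weight $j\lambda$.

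If the values $S(v)a$ have no component in $\fp_i^+$, then the coordinate $z_i\in\fp_i^+$ is a $\fg^\C$-equivariant map into the compact dual of the factor $D_i$. It continues to an equivariant holomorphic map on all of $M$. Indeed, $M\setminus D$ is locally homogeneous under $\fg^\C$, and it retracts into any invariant neighbourhood of $D$.

\smallskip
{\em Step 2: $H$ fixes no nonzero vector of $\fp^+$.} Such a vector would be a root vector $E_\gamma$ with $\gamma$ proportional to $\lambda$. By Lemma \ref{detach}, $\fg$ would be simple. The set $Y$ would be a surface, acted on by the copy of $\mathfrak{su}(1,1)$ that belongs to $\gamma$.

If $\lambda$ is a negative multiple of $\gamma$, then $S=S'=0$. The map $z$ of Step 1 is then a double zero of the isotropy algebra on $Y\setminus D$.

Suppose that $\lambda$ is a positive multiple of $\gamma$. Then $E_\gamma$ is a highest weight vector. For the compact root vectors orthogonal to $\lambda$ lie in $\fh^\C$, and the sum of two roots at an acute angle is not a root. So $kv_0\mapsto kE_\gamma$, for $k\in K^\C$, defines a polynomial map $A:V\to\fp^+$, and $S(v_0)$ is a multiple of $E_\gamma\otimes E_\gamma$. Let $t_1,t_2\in\C$ be the zeros of the isotropy field of $(0,v_0)$ in $\fsl_2(\C)$, where $v_0$ is taken small. For the new slice $\{\exp(-t_iA(v))\cdot(0,v)\}$ the tensor $S$ vanishes. By Step 1 we obtain two equivariant maps of $M$ into the compact dual of $D$, and on $Y\setminus D$ they are the two zeros.

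In either case Lemma \ref{surface} gives an equivariant map that sends $Y$ into a disc in $D$, and hence $M$ onto $D$. This is a fibration, and Step 2 is proved.

\smallskip
{\em Step 3: the tensor $S$.} A highest weight vector of $\fp^+\otimes V$ has a nonzero component along $v_0$. For $S'(v_0)$ this component would be an $H$-fixed vector of $\fp^+$, so $S'=0$. If the values of $S$ had no component in some $\fp_i^+$, the map of Step 1 would send $Y$ to the isolated $H$-fixed point $0$, and would be a fibration onto $D_i$. So $S$ involves every noncompact factor. In particular $S\ne0$, and $j\lambda$ is a sum of two noncompact roots. By Lemma \ref{detach} there is no compact factor.

The isotropy algebra at $(0,v)$ is
\begin{equation}\label{isot}
\fq_v=(\fk^\C)_v+\{a-S(v)a:a\in\fp^-\}.
\end{equation}
Normalize root vectors so that $E_\alpha$ and $E_{-\alpha}$ are dual under the Killing form. Write $S(v_0)E_{-\alpha}=b_\alpha E_\beta$, where $\alpha+\beta=j\lambda$. The bracket of $E_{-\alpha}-b_\alpha E_\beta$ with $E_{-\beta}-b_\beta E_\alpha$ lies in $\fk^\C$, so it must annihilate $v_0$. This gives
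\begin{equation}\label{symm}
b_\beta\,(\lambda,\alpha)=b_\alpha\,(\lambda,\beta).
\end{equation}

Suppose that $\fg$ is simple. The weights of $\fp^+$ have multiplicity one, so $\fp^+\otimes\fp^+$ is multiplicity free. Hence $S(v_0)$ is symmetric or antisymmetric, and \eqref{symm} excludes the second possibility. By Schmid's theorem \cite{Sc}, $j\lambda$ is $2\gamma_1$ or $\gamma_1+\gamma_2$, where $\gamma_1$ is the highest root and $\gamma_2$ is the next strongly orthogonal root. If $\fg$ is not simple, it has two factors, and $j\lambda=\gamma+\gamma'$ is the sum of their highest roots. In every case $S$ is determined up to a scalar, by \eqref{symm}.

\smallskip
{\em Step 4: the list.} Suppose that $j\lambda=2\gamma_1$. If $\dim V\ge2$, then $H$ is connected and fixes $E_{\gamma_1}$, contrary to Step 2. So $\dim V=1$ and $D=\D$, and Step 2 requires $j$ to be odd.

In the other cases, the $K$-orbit of the highest weight line of weight $j\lambda$ must be the projective space $\mathbb P(V)$. For the weight $\gamma_1+\gamma_2$ these orbits are as follows.
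\begin{center}
\begin{tabular}{l|cccccc}
$D$ & $I_{p,q}$ & $II_k$ & $III_k$ & $\Lie_m$ & $E_6$ & $E_7$\\ \hline
orbit & $Gr(2,p)\times Gr(2,q)$ & $Gr(4,k)$ & $Gr(2,k)$ & point & $Q^8$ & $E_6/P_1$
\end{tabular}
\end{center}
This leaves $\Lie_m$, $m\ge3$, with any $j$; the domains $I_{2,3}$ and $II_5$, with $j=1$; and $III_3$, with $j=2$.

For $\gamma+\gamma'$ the orbit is the product of the highest weight orbits of the two spaces $\fp_i^+$. One of these must be a point and the other a projective space. This leaves $\D^2$, with any $j$; the domain $\mathbb B_k\times\D$, with $j=1$; and $III_k\times\D$, with $j=2$. These are precisely the data of the royal domains with $j<\infty$.

\smallskip
{\em Step 5: uniqueness.} The set $Y$ is now a curve on which the centre of $K$ acts by rotations. So it is a disc $\{|s|<\rho\}$, with $v=sv_0$ near $0$, and its radii are transversal to the orbits. By analytic continuation the isotropy algebra at $s$ is given by \eqref{isot}, with $s^jS(v_0)$ in place of $S(v)$.

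By \eqref{symm} the numbers $b_\alpha\bar b_\beta$ are nonnegative, and they do not all vanish. So there is a least value of $|s|$ for which this algebra contains a nonzero element of $\fp$. Rescale $v_0$ so that this value is $1$, and so that the phase of $S$ is fixed. By properness, $\rho\le1$. The isotropy algebras along $Y$ determine the complex structure of $M=G\times_KV$. Thus $M$ is determined by $D$, $\lambda$ and $\rho$.

The same description applies to the corresponding royal domain. By Lemma \ref{critical} its tensor $S$ is nonzero and its radius is $1$. So $M$ is the tube of radius $\rho$ in it.
\end{proof}

\subsection{Actions without a singular orbit}
\begin{proposition}\label{regular}
If $M$ has no singular orbit, then $M$ is a tube in $\Lie^\dagger_{m,\infty}$ for some $m\ge2$.
\end{proposition}
\begin{proof}
Here $H=K$. Suppose that $\mathfrak c=\fsl_2(\R)$ in Lemma \ref{rank}. Then $\mathfrak c$ is a simple factor of $\fg$, and every other factor satisfies $\tilde\fk_i\subset\fk$. By Lemma \ref{detach}, $\fg=\fsl_2(\R)$. Since $M$ is simply connected, Lemma \ref{surface} gives a fibration onto a disc.

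So $\mathfrak c=\R$ and $\tilde\fk=\fk\oplus\R\xi$. Let $\lambda$ be a character of $\tilde\fk$ with kernel $\fk$. A component $Y$ of the fixed set of $K$ is a strip, swept out by the complex flow of $\xi$, and it meets every orbit. For $y\in Y$ we have $\fq_y=\fk^\C+U$. Here $U$ is $K$-invariant, $\fp^\C=U\oplus\bar U$, and $\lambda([U,U])=0$.

Suppose that the constituents of some $\fp_i^\C$ occur only once in the $K$-module $\fp^\C$. Then $U$ projects onto $\fp_i^+$ or $\fp_i^-$, contrary to Lemma \ref{detach}. Since $\fk$ has codimension one in $\tilde\fk$, only two possibilities remain. Either $\fg$ is simple and $\fp^+\cong\fp^-$ as $K$-modules, or $\fg=\fsl_2(\R)\oplus\fsl_2(\R)$ and the two characters agree up to sign on $K$.

By Lemma \ref{detach} again, $U$ is not $\xi$-invariant. So it is the graph of an isomorphism $S:\fp^-\to\fp^+$ whose weight is a multiple of $\lambda$. Relation \eqref{symm} holds as before, and shows that $S$ is an invariant nondegenerate quadratic form. Thus the symmetric space of $\fg$ is $\Lie_m$, with $m\ge2$.

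Motion along $Y$ multiplies $S$ by scalars. Since $U\cap\bar U=0$, the critical size in Step 5 above is never attained. After interchanging $\fp^+$ and $\fp^-$ if necessary, we may assume that $S$ stays below it. Comparison of isotropy algebras now shows that $M$ is the universal covering of a shell $\{\rho_1<|v|<\rho_2\}$ in $\Lie_m^\dagger$, where $0\le\rho_1<\rho_2\le1$.

The tubes in $\Lie_m^\dagger$ are pseudoconvex, by Proposition \ref{admis}. Their Levi forms are nondegenerate, because $\lambda([\,\cdot\,,\cdot\,])$ is nondegenerate on $\fp$. If $\rho_1>0$, there is therefore a family of small analytic discs in the shell whose boundaries stay in a compact set and whose centres approach the inner boundary. Their lifts violate the continuity principle in the Stein manifold $M$. So $\rho_1=0$.
\end{proof}

\section{The classification}

We can now assemble the preceding results.

\begin{theorem}\label{main}
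Let $M$ be an admissible manifold of cohomogeneity one. Then $M$ is primitive if and only if it is biholomorphic to a model of one of the types {\rm (I)--(V)}.
\end{theorem}
\begin{proof}
Let $M$ be primitive. If $G$ is not semisimple, Propositions \ref{exists} and \ref{siegel} apply. If $G$ is semisimple, Propositions \ref{crown}, \ref{royal} and \ref{regular} cover all cases.

Conversely, let $\pi:M\to M'$ be a fibration of a model. It is equivariant for the group exhibited in Section \ref{models}.

In types (I)--(III), let $\fa=\R^k$ be the ideal of real translations. Suppose that a nonzero element of $\fa^\C$ vanishes at a point of $M'$. By hyperbolicity its real and imaginary parts vanish there, so they generate relatively compact subgroups of $\aut M'$. By irreducibility all of $\fa$ then acts through a torus, which must be centralized by the group. Since $\fa=[\fg,\fa]$, it acts trivially on $M'$. Thus $\pi$ factors through $\C^m$, and is constant.

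So no such element exists. Let $\fn$ be the algebra of Heisenberg translations, and let $q\in M$. The isotropy algebra of $\pi(q)$ in $\fn^\C$ is strictly larger than that of $q$, and does not meet $\fa^\C$. But $F$ is nondegenerate, so bracketing a new element with the isotropy algebra of $q$ gives a nonzero element of $\fa^\C$. This is a contradiction.

In type (IV), $K$ acts irreducibly on the tangent space at the base point, so $\pi$ cannot exist.

In type (V) with $j<\infty$, the kernel of $d\pi$ at $o$ is a sum of some of the inequivalent modules $\fp_i^+$ and $V$. If it contains $V$, then $M'$ is a product of factors $D_i$ and $\pi(Y)$ is a point. This is incompatible with \eqref{isot}, since $S$ involves every factor. Otherwise the kernel contains some $\fp_i^+$. The corresponding simple factor then fixes $\pi(o)$, so it acts trivially on $M'$, although it acts nontrivially on $V$.

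Finally, if $j=\infty$, a subalgebra strictly containing $\fk^\C+U$ contains $\xi$. It then contains $\fp^+$ and $\fp^-$, and equals $\fg^\C$. So again $\pi$ cannot exist.
\end{proof}

\begin{corollary}\label{series}
Let $M$ be an admissible manifold of cohomogeneity one, for example a contractible bounded taut domain of cohomogeneity one. By passing repeatedly to the base and a component of a fibre of a fibration, one reduces $M$ to finitely many homogeneous bounded domains and at most one model.
\end{corollary}
\begin{proof}
Let $\pi:M\to M'$ be a fibration. If $G$ has an open orbit in $M'$, then it is transitive there, since it acts by isometries. In that case $\pi$ is a smooth bundle over a contractible base. The fibre is therefore admissible, and its stabilizer acts on it with hypersurface orbits.

Otherwise $G$ acts on $M'$ with hypersurface orbits, and the preimage of each orbit has empty interior. Each component of a fibre then lies in one orbit of $G$, and is homogeneous. In both cases one of the two pieces is homogeneous, and the other is homogeneous or of cohomogeneity one. The result follows by induction from (Q1) and Theorem \ref{main}.
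\end{proof}

A few of the models are homogeneous, for instance the full crowns and the royal domains in (c), and these are excluded by the hypothesis of Theorem \ref{main}. The exceptional domains are not among them.

\begin{corollary}
The bounded domains $I_{2,3}^\dagger\subset\C^9$, $II_5^\dagger\subset\C^{15}$ and $(\mathbb B_k\times\D)^\dagger\subset\C^{2k+1}$ are primitive and have cohomogeneity one.
\end{corollary}
\begin{proof}
They contain $\Lie_4^\dagger$, $\Lie_6^\dagger$ and $\Lie_2^\dagger$ respectively, as the fixed set of a circle of automorphisms. By Step 5 in the proof of Proposition \ref{royal}, $\Lie_m^\dagger$ is the quotient of $\Lie_{m+1}$ by a reflection, and this is inhomogeneous \cite{GZ}. In a homogeneous hyperbolic manifold, every component of the fixed set of a compact group is homogeneous. So the three domains are inhomogeneous, and Proposition \ref{admis} and Theorem \ref{main} apply.
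\end{proof}

In low dimensions the list is short, and it shows the place of the two classical examples.

\begin{corollary}
Let $M$ be a primitive admissible manifold of cohomogeneity one.
\begin{enumerate}[\rm (1)]
\item If $\dim M=2$, then $M$ is the tube domain over a disc in $\R^2$, or a tube in a cyclic covering of odd degree of the symmetrized bidisc, branched over the royal variety $\{s^2=4p\}$.
\item If $\dim M=3$, then $M$ is the tube domain over a ball or over the convex hull of one sheet of a two-sheeted hyperboloid in $\R^3$, a tube in the crown of hyperbolic $3$-space, or a tube in one of the cyclic coverings $\Lie_{2,j}^\dagger$, $1\le j\le\infty$, associated with the tetrablock.
\end{enumerate}
\end{corollary}

\end{document}
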